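# A short proof of the sharp $L^p$–$L^q$ theorem for Bergman–Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanh, Liu and Thuc determined when the Toeplitz operator with symbol $K(z,z)^{-\alpha}$ maps $L^p$ to $L^q$ on five classes of pseudoconvex domains of finite type. We give a short proof of their full theorem. Sufficiency follows from the classical pointwise kernel estimates by a one-variable integral, a geometric series and one application of Hölder's inequality, and it comes with a better norm bound. Necessity follows by comparison with two balls, and holds on every bounded $C^2$ domain.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain with Bergman kernel $K$ and Bergman projection $P$. Put
$$k(z)=K(z,z),\qquad T_\psi f(z)=\int_\Omega K(z,w)\psi(w)f(w)\,dw .$$
Recall that $k\ge 1/|\Omega|$, and that $k$ decreases when the domain is enlarged. We write $p'$ for the exponent conjugate to $p$, and throughout
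$$\gamma=\frac1p-\frac1q .$$

Call a smoothly bounded pseudoconvex domain of finite type *admissible* if it satisfies one of these conditions:

- (a) it is strongly pseudoconvex;
- (b) $n=2$;
- (c) it is convex;
- (d) it is decoupled;
- (e) its Levi form has at most one degenerate eigenvalue, or has comparable eigenvalues.

**Theorem 1** (Khanh–Liu–Thuc [KLT, Theorem 1.3]). *Let $\Omega$ be admissible and $1<p\le q<\infty$. Then $T_{k^{-\alpha}}:L^p(\Omega)\to L^q(\Omega)$ is bounded if and only if $\alpha\ge\gamma$. In that case*
$$\|T_{k^{-\alpha}}\|_{L^p\to L^q}\le C\,(p'+q)^{1-\gamma},$$
*with $C$ independent of $p$ and $q$. Moreover, $T_{k^{-1}}:L^1(\Omega)\to L^\infty(\Omega)$ is bounded.*

### Previous work

On strongly pseudoconvex domains, sufficiency is due to Čučković and McNeal [CM], and necessity to Abate, Raissy and Saracco [ARS]. The bound $\|P\|_{L^p\to L^p}\le Cpp'$ is due to Zhu [Z] on the ball and to Čučković [Cu] in case (a). Huo, Wagner and Wick [HWW2] obtained a weighted version of that bound in cases (a)–(d) by dyadic methods.

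The proofs of the whole of Theorem 1 known to me are the original one and its weighted extension by Khanh and Tien [KT]. They follow the same plan, starting from the classical pointwise estimates for $K$.

For sufficiency, they estimate the two-parameter integrals $\int|K(z,w)|^a\operatorname{dist}(w,b\Omega)^b\,dw$ by induction over the tangential variables. They then prove a generalised Schur test, tune its parameter, and patch with a partition of unity.

For necessity, they use those integral estimates again, together with a sub-mean value argument on polydiscs adapted to the boundary. This requires further geometry, to show that the polydiscs lie in $\Omega$ and to control $k$ on them.

### What is new

We give short proofs of two statements which together are stronger than Theorem 1.

**Theorem A.** *Let $\Omega$ be any bounded domain with $C^2$ boundary, let $1\le p,q\le\infty$, and let $\alpha\in\mathbb R$. Suppose that $\|T_{k^{-\alpha}}f\|_q\le N\|f\|_p$ for some $N<\infty$ and all bounded $f$ with compact support in $\Omega$. Then $\alpha\ge\gamma$.*

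**Theorem B.** *Let $\Omega$ be admissible. There is a constant $A$, depending only on $\Omega$, such that for $1<q<\infty$, $1\le p\le q$ and all measurable $\psi$,*
$$\|T_\psi\|_{L^p\to L^q}\le A\,(q'+q)^{1-\gamma}\,\|\psi k^\gamma\|_\infty,
\qquad
\|T_\psi\|_{L^1\to L^\infty}\le A\,\|\psi k\|_\infty .$$

Theorem A needs no pseudoconvexity, finite type or off-diagonal kernel estimate. Theorem B replaces $p'$ by $q'\le p'$. For fixed $q$, its bound therefore stays finite as $p\to1$, unlike the bounds stated in [KLT, KT].

Beyond textbook facts, we quote only the classical pointwise estimates from which [KLT] also start. They are stated in Section 3. We use no lemma of [KLT], no $L^p$ theorem for $P$, and no Schur test, interpolation theorem or covering lemma.

**Deduction of Theorem 1.** Necessity is Theorem A, and the $L^1\to L^\infty$ statement is contained in Theorem B. If $\alpha\ge\gamma$, Theorem B gives the norm bound with
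$$C=A\max(1,\|k^{-\alpha}\|_\infty),$$
because $q'\le p'$ and $k^{\gamma-\alpha}\le\max(1,k^{-\alpha})$. ∎

For $\alpha\le1$ we have $C\le A\max(1,|\Omega|)$, which depends only on $\Omega$. In general $C$ also depends on the supremum of the symbol, as the convention on constants in [KLT, §1] allows. This cannot be avoided: on a large ball, $\langle T_{k^{-\alpha}}1,1\rangle=\int k^{-\alpha}\to\infty$ as $\alpha\to\infty$.

**Sources of the ideas.** Comparison with inner and outer model domains goes back to Bergman, and pairing with a holomorphic test function is also used in [KLT]. Powers of the boundary distance are the test weights of Forelli and Rudin [FR]. Summing over dyadic scales and integrating first in the normal direction are standard devices; for the latter see, for example, [HWW1, §3]. The three-factor Hölder argument is modelled on the textbook proof of Young's convolution inequality.

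## 2. Necessity: proof of Theorem A

In this section, implied constants are independent of the small parameter $t>0$.

Take a point of $\overline\Omega$ farthest from the origin. At this point $b\Omega$ is tangent to a ball containing $\Omega$. Since $b\Omega$ is $C^2$, it is also tangent there to a ball contained in $\Omega$. After a translation and a unitary map, we may therefore assume that
$$B_b\subset\Omega\subset B_a,\qquad\text{where } B_c=\{z:\operatorname{Re}z_1>c|z|^2\}\text{ and }0<a\le b .$$
On the diagonal, the Bergman kernel of the ball $B_c$ is a constant multiple of $(\operatorname{Re}z_1-c|z|^2)^{-n-1}$.

Write $z=(z_1,z')$ and put
$$v=t^{n+1},\qquad E=\{|z_1-3t|<t,\ b|z'|^2<t\},\qquad g(z)=(1+z_1/t)^{-n-2}.$$
For small $t$, every $z\in E$ satisfies
$$t/2\le\operatorname{Re}z_1-b|z|^2\le \operatorname{Re}z_1-a|z|^2\le4t .$$
Hence $E\Subset\Omega$, and $k_{B_a}\le k\le k_{B_b}$ gives $k\asymp 1/v$ on $E$. Also $|E|\asymp v$, and $|g|\ge5^{-n-2}$ on $E$.

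The function $g$ is holomorphic on $\Omega$ with $|g|\le1$, so $Pg=g$. The slice of $B_a$ over a given $z_1$ has volume $\lesssim|z_1|^{n-1}$. Substituting $z_1=tu$, and integrating with respect to area, we get
$$\int_\Omega|g|\lesssim t^{n+1}\int_{\operatorname{Re}u>0}\frac{|u|^{n-1}}{|1+u|^{n+2}}\,du\lesssim v .$$
Since $|g|\le 1$, it follows that $\|g\|_s\lesssim v^{1/s}$ for $1\le s\le\infty$.

Now take $f=g\mathbf 1_E$. Since $T_{k^{-\alpha}}f=P(k^{-\alpha}f)$ and $P$ is self-adjoint,
$$v^{1+\alpha}\lesssim\int_E k^{-\alpha}|g|^2=\langle T_{k^{-\alpha}}f,g\rangle\le N\|g\|_p\|g\|_{q'}\lesssim v^{1/p+1/q'}=v^{1+\gamma}.$$
Letting $t\to0$ gives $\alpha\ge\gamma$. ∎

## 3. The classical pointwise estimates

From now on $\Omega$ is admissible, and implied constants depend only on $\Omega$. Fix a smooth defining function $r$, scaled so that $\delta=-r$ satisfies $0<\delta\le1$ on $\Omega$.

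We quote the following facts. There are constants $t_0,c>0$ and $C_0\ge1$ such that, for $z\in\Omega$ with $\delta(z)\le t_0$ and for $0<t\le t_0$, one has the Catlin–McNeal polydisc
$$Q(z,t)=\{|\zeta_1|<t,\ \ |\zeta_j|<\tau_j(z,t)\text{ for }2\le j\le n\}.$$
Here $\zeta$ is a system of holomorphic coordinates centred at $z$, which may depend on $t$. Put $S(z,t)=\prod_{j\ge2}\tau_j(z,t)^2$. The polydiscs have these properties.

**(G1)** $Q(z,t)$ contains the Euclidean ball $B(z,ct)$. On $Q(z,t)$, the Jacobian of $\zeta$ has modulus $\asymp1$, and $|\partial r/\partial\operatorname{Re}\zeta_1|\ge c$.

**(G2)** $S\lesssim1$. If $\lambda\ge1$ and $\lambda t\le t_0$, then
$$S(z,t)\lesssim S(z,\lambda t)\lesssim\lambda^{2n}S(z,t).$$
If also $\lambda\ge C_0$, then $Q(z,t)\subset Q(z,\lambda t)$.

Define
$$d(z,w)=\delta(z)+\delta(w)+\inf\{t:w\in Q(z,t)\},$$
with $d(z,w)=\infty$ if there is no such polydisc. The kernel satisfies these estimates.

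**(K1)** If $d=d(z,w)\le t_0$, then $|K(z,w)|\lesssim \dfrac1{d^{2}S(z,d)}$.

**(K2)** If $\delta(z)\le t_0$, then $k(z)\gtrsim\dfrac1{\delta(z)^{2}S(z,\delta(z))}$.

**(K3)** $K$ extends continuously to $\overline\Omega\times\overline\Omega$ minus the boundary diagonal.

Statement (K3) is Kerzman's theorem, in the finite type form given by Boas [B]. The polydiscs and the other two estimates come from the following papers.

| Class | (K1) | (K2) |
|---|---|---|
| (a) | [F], [M3] | [F] |
| (b) | [NRSW, Thm 3.1], [M3] | [Ca, Thm 2] |
| (c) | [M2, Thm 5.2] | [M2, Thm 3.4] |
| (d) | [M1, Thm 2] | [M1, Thm 2] |
| (e), one degenerate eigenvalue | [Ch2, Thm 1] | [Ch1, Thm 1] |
| (e), comparable eigenvalues | [Ch3, Thm 1.1] | [Ch4] |

For (a)–(d), the common formulation is McNeal's [M3]; it is summarised in [HWW1, §2].

The following remarks may help in comparing with the sources. Outside case (c), the coordinates do not depend on $t$, and one can take
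$$\tau_j(z,t)=\min_{2\le l\le m}\big(t/A_{jl}(z)\big)^{1/l},\qquad A_{jl}\ge0,\quad \max_lA_{jl}\asymp1,$$
where $m$ bounds the type. Then (G2) is immediate, and
$$d(z,w)\asymp\delta(z)+\delta(w)+|\zeta_1(w)|+\sum_{j,l}A_{jl}(z)|\zeta_j(w)|^l$$
near the boundary diagonal. In case (c), the coordinates are unitary and depend on $t$, and (G2) records the usual scaling properties of the polydiscs [M2, MS]. See [NPT] for a correction concerning extremal bases, which leaves the estimates valid. In every case, the last condition in (G1) says that the $\operatorname{Re}\zeta_1$ direction is transverse to the boundary.

## 4. Sufficiency: proof of Theorem B

Put $h(z,w)=\delta(z)/\delta(w)$.

**Lemma.** *There is a constant $A=A(\Omega)$ such that, for all $z,w\in\Omega$,*
$$|K(z,w)|\,h(z,w)^s\le A\,k(w)\qquad(0\le s\le1),\tag{1}$$
$$\int_\Omega|K(z,w)|\,h(z,w)^s\,dw\le\frac A{s(1-s)}\qquad(0<s<1).\tag{2}$$

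*Proof.* Call the pair $(z,w)$ *near* if $d=d(z,w)\le t_0/(2C_0)$, and *far* otherwise. By (G1), far pairs stay away from the boundary diagonal. So (K3) gives $|K(z,w)|\lesssim1$ for far pairs.

For a near pair, choose an integer $j\ge0$ such that $t=2^j\delta(z)$ lies in $[C_0d,2C_0d)$. By (G2) and (K1),
$$\max(\delta(z),\delta(w))\le t\le t_0,\qquad w\in Q(z,t),\qquad |K(z,w)|\lesssim\frac1{t^2S(z,t)}.\tag{3}$$

*Proof of (1).* For a near pair, (3), (G2) and (K2) give
$$|K(z,w)|\lesssim(\delta(z)/t)^2\,k(z).$$
For a far pair the same inequality holds with $t=1$, because $\delta^2k\gtrsim1$ on $\Omega$. Indeed, this follows from (K2) and $S\lesssim1$ where $\delta\le t_0$, and from $k\ge1/|\Omega|$ elsewhere.

In both cases $(\delta(z)/t)^2\le(\delta(z)/t)^s\le h(z,w)^s$. Thus $|K(z,w)|\,h(w,z)^s\lesssim k(z)$. Interchanging $z$ and $w$ gives (1).

*Proof of (2).* Fix all real coordinates in $Q(z,t)$ except $x=\operatorname{Re}\zeta_1$. This leaves a segment of length at most $2t$, on which $r$ is monotone with $|\partial r/\partial x|\ge c$. So $|r|\ge c|x-x_0|$ there, where $x_0$ minimises $|r|$ on the closed segment. The integral of $|r|^{-s}$ over the segment is therefore $\lesssim t^{1-s}/(1-s)$. The remaining coordinates range over a set of measure $\asymp tS(z,t)$, so
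$$\frac1{t^2S(z,t)}\int_{Q(z,t)\cap\Omega}\delta^{-s}\lesssim\frac{t^{-s}}{1-s}.\tag{4}$$
Since $b\Omega$ is smooth, we also have $\int_\Omega\delta^{-s}\lesssim1/(1-s)$.

Use this last bound for the far points $w$. Group the near points according to $j$, and apply (3) and (4) with $t=2^j\delta(z)$. This gives
$$\int_\Omega|K(z,w)|\,h(z,w)^s\,dw\lesssim\frac1{1-s}\Big(\delta(z)^s+\sum_{j\ge0}2^{-js}\Big)\lesssim\frac1{s(1-s)}.\qquad∎$$

**Proof of Theorem B.** The $L^1\to L^\infty$ bound follows at once from (1) with $s=0$.

For the other bound we may assume that $|\psi|\le k^{-\gamma}$ and $\|f\|_p=1$. Note that
$$\gamma+\frac1{p'}+\frac1q=1,\qquad \gamma+\frac1{p'}=\frac1{q'},\qquad qq'=q+q'.$$
Write $K,h$ for their values at $(z,w)$, and $k,f$ for their values at $w$. Comparing exponents shows that
$$|K|\,k^{-\gamma}|f|=\Big(\frac{|K|\,h^{1/q}}{k}\,|f|^p\Big)^{\gamma}\,\Big(|K|\,h^{1/q}\Big)^{1/p'}\,\Big(|K|\,h^{-1/q'}|f|^p\Big)^{1/q},$$
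where a factor with exponent zero is omitted.

Integrate in $w$ and apply Hölder's inequality. The first bracket has integral at most $A$, by (1). The second has integral at most $Aqq'$, by (2) with $s=1/q$. Hence
$$\int_\Omega|K\psi f|\,dw\le A^\gamma(Aqq')^{1/p'}\Big(\int_\Omega|K(w,z)|\,h(w,z)^{1/q'}|f(w)|^p\,dw\Big)^{1/q}.$$

Raise this to the power $q$ and integrate in $z$. By (2) with $s=1/q'$,
$$\int_\Omega|K(w,z)|\,h(w,z)^{1/q'}\,dz\le Aqq'\qquad\text{for every }w\in\Omega.$$
By Tonelli's theorem, the integral defining $T_\psi f$ therefore converges absolutely almost everywhere, and
$$\|T_\psi f\|_q\le A^\gamma(Aqq')^{1/p'+1/q}=A\,(q+q')^{1-\gamma}.\qquad∎$$
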